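\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\pd}{proj.dim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}

\title[Homological duality and projective dimensions]
{Homological duality and projective dimensions in the category $\mathcal{O}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mazorchuk's formulae, which express the projective
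dimensions of indecomposable tilting and injective modules in the principal
block of the category $\cO$ through Lusztig's $\ba$-function. Both formulae
are deduced from the standard estimate for the Gelfand-Kirillov dimension of
$\Ext^j_U(M,U)$, where $U$ is the enveloping algebra. The proof uses neither
the graded category $\cO$ nor Koszul duality.
\end{abstract}
\vspace{2mm}

\noindent
{\bf 2020 Mathematics Subject Classification:} 16E10; 16E30; 16P90; 17B10
\vspace{2mm}

\noindent
{\bf Keywords:} category $\cO$; tilting module; projective dimension;
Lusztig's $\ba$-function; Gelfand-Kirillov dimension; homological duality

\section{Introduction}\label{s1}

Fix a finite-dimensional semi-simple Lie algebra $\mathfrak{g}$ over
$\mathbb{C}$, with enveloping algebra $U$ and Weyl group $W$, and consider the
principal block $\cO_0$ of its category $\cO$. The indecomposable tilting
modules $T(w)$ and the indecomposable injective modules $I(w)$ of this block
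are labelled by $w\in W$. Mazorchuk conjectured in \cite{Ma1}, and proved there
in type $A$, that their projective dimensions are $\ba(w)$ and $2\ba(w_0w)$,
where $\ba$ is Lusztig's function and $w_0$ is the longest element. He settled
the general case in \cite[Theorems~17 and 20]{Ma2}. That proof takes place in
the graded version of $\cO_0$. Its central step identifies the Koszul dual of
every translated simple module, using the Koszul duality between projective
and Zuckerman functors and the action of twisting functors on simple modules.
It also needs the projective-injective modules in the subcategories attached to
right cells and, for $I(w)$, an induction over two-sided cells. Later papers,
such as \cite{CM,KMM1,KMM2}, build on these results, and we know of no second
proof in general type.

Here we prove both formulae without any of this machinery. We show that the
dimension of $\Ext^i_{\cO}(M,T(w))$ is the multiplicity of the simple module
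$L(ww_0)$ in $\Ext_U^{m+i}(M,U)$, where $m$ is the dimension of a Borel
subalgebra. Just as over a polynomial ring, the support of $\Ext^j_U(M,U)$ has
codimension at least $j$. Hence a given simple module cannot occur in it once
$j$ is too large, and this is the upper bound for $T(w)$. An Euler
characteristic shows that the bound is attained, and one spectral sequence
doubles it for injective modules. The answer comes out in terms of
Gelfand-Kirillov dimension. Kazhdan-Lusztig theory serves only to rewrite it in
terms of $\ba$.

The tools are not new. That $\mathrm{RHom}({}_-,U)$ exchanges projective and
tilting modules is a form of Soergel's Ringel self-duality \cite{So}. Ginzburg,
Guay, Opdam and Rouquier realized Ringel duality in this way for algebras with a
triangular decomposition \cite[Section~4.1]{GGOR}; for enveloping algebras see
also \cite{Ku}. Closest to our argument is Losev's observation that, for
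rational Cherednik algebras, this duality is a perverse equivalence for the
filtration by dimension of support \cite[Section~2.5]{Lo}. A related shift by
$\ba$, for the long intertwining functor on cell subquotients, appears in
\cite{BFO}. The formula for the Gelfand-Kirillov dimension of a simple module in
$\cO_0$ is classical, going back to Joseph and Lusztig (see \cite{BXX}). We
reprove what we need of Ringel self-duality, as well as this formula. Our
contribution is the deduction of the two projective dimensions from this circle
of ideas.

Section~\ref{s2} lists the standard facts that we quote. Section~\ref{s3}
describes the homological duality on $\cO_0$. Tilting modules are treated in
Section~\ref{s4} and injective modules in Section~\ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Category $\cO$}\label{s2.1}

Everything in this subsection can be found in \cite{Hu}. Fix a Borel subalgebra
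$\mathfrak{b}$ with a Cartan subalgebra in it, put $m=\dim\mathfrak{b}$, and let
$\rho$ be the half-sum of the positive roots. Write $l$ for the length function
on $W$, so that $\dim\mathfrak{g}=m+l(w_0)$. For $w\in W$, let $L(w)$,
$\Delta(w)$ and $T(w)$ be the simple, the Verma and the indecomposable tilting
module of highest weight $w\cdot 0=w\rho-\rho$. Let $P(w)$ and $I(w)$ be the
projective cover and the injective envelope of $L(w)$. The letter $V$ always
stands for a finite-dimensional $\mathfrak{g}$-module.

The block $\cO_0$ has finite global dimension, and the classes $[\Delta(w)]$ form
a basis of its Grothendieck group. The simple preserving duality $\star$
satisfies $P(w)^\star\cong I(w)$ and $T(w)^\star\cong T(w)$. Tilting modules
have no extensions of positive degree with each other in $\cO$. The module
$P(w)$ is a direct summand of some $V\otimes\Delta(e)$. It has a Verma flag
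consisting of $\Delta(w)$ and of Verma modules with highest weights greater than
$w\cdot 0$. The module $\Delta(w_0)$ is simple, so it equals $T(w_0)$, and every
$V\otimes\Delta(w_0)$ is a tilting module.

\subsection{Kazhdan-Lusztig combinatorics}\label{s2.2}

We normalize the right order $\leq_R$ so that $e$ is minimal, and put
$\bd(w)=l(w)-2\deg P_{e,w}$, where $P_{e,w}$ is the Kazhdan-Lusztig polynomial
\cite{KL}. The following three facts are used only in Proposition~\ref{prop6}.
The first two are standard forms of the Kazhdan-Lusztig theorem \cite{BB,BK}.

\begin{enumerate}[(K1)]
\item We have $y\leq_R x$ if and only if $L(y)$ is a composition factor of some
$V\otimes L(x)$.
\item The least $i$ with $\Ext^i_{\cO}(\Delta(w_0),L(y))\neq 0$ is $\bd(yw_0)$.
\item We have $\ba(xw_0)=\min\{\bd(yw_0):y\leq_R x\}$.
\end{enumerate}

Fact (K1) holds because projective functors act on the Grothendieck group by
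right multiplication with the Kazhdan-Lusztig basis; see \cite{BG} and
\cite[Section~3]{KMM1}. Fact (K2) is read off from Vogan's formula
\cite[Sections~8.10 and 8.11]{Hu}:
\begin{displaymath}
\sum_i v^i\dim\Ext^i_{\cO}(\Delta(w_0),L(y))=v^{l(yw_0)}P_{e,yw_0}(v^{-2}).
\end{displaymath}
For (K3), recall from \cite[Chapters~11, 14 and 15]{Lu} that multiplication by
$w_0$ reverses $\leq_R$, that $\ba$ is weakly increasing along $\leq_R$, and that
$\ba\leq\bd$, with equality on the Duflo involution of each right cell. Thus
$y\leq_R x$ gives $\bd(yw_0)\geq\ba(yw_0)\geq\ba(xw_0)$, with equality throughout
when $yw_0$ is the Duflo involution in the right cell of $xw_0$.

Conjugation by $w_0$ is an automorphism of the Coxeter system, so
$\ba(ww_0)=\ba(w_0w)$.

\subsection{Gelfand-Kirillov dimension}\label{s2.3}

For a finitely generated $U$-module $M\neq 0$ put
\begin{displaymath}
\bc(M)=l(w_0)-\GK M,
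\end{displaymath}
and put $\bc(0)=\infty$. For $M\in\cO$, the number $\bc(M)$ is the minimum of
$\bc(L)$ over the composition factors $L$ of $M$, and
$\bc(V\otimes M)\geq\bc(M)$; see \cite[Kapitel~8]{Ja}. In particular,
$\bc(M^\star)=\bc(M)$.

We turn right $U$-modules into left ones by the anti-involution which is $-1$ on
$\mathfrak{g}$, and define the finitely generated left modules
\begin{displaymath}
\E^iM=\Ext_U^{m+i}(M,U).
\end{displaymath}

\begin{lemma}\label{lem1}
Let $M\neq 0$ be a finitely generated $U$-module.
\begin{enumerate}[(a)]
\item\label{lem1-1} The least $i$ with $\E^iM\neq 0$ is $\bc(M)$.
\item\label{lem1-2} We have $\bc(\E^iM)\geq i$ for all $i$.
\end{enumerate}
\end{lemma}

Up to the shift by $m$, this is the textbook statement that $\Ext^j_U(M,U)$ is
first nonzero for $j=\dim\mathfrak{g}-\GK M$ and always has Gelfand-Kirillov
dimension at most $\dim\mathfrak{g}-j$; see \cite[Theorem~D.4.3]{HTT} or
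\cite[Chapter~2]{Bj}. It involves no representation theory: it holds for every
filtered algebra whose associated graded algebra is a polynomial ring, and is
inherited from that ring.

\section{Homological duals of modules in $\cO_0$}\label{s3}

The algebra $U$ is noetherian of finite global dimension, and
$\Hom_U({}_-,U)$ is a duality on finitely generated projective modules.
Therefore
\begin{displaymath}
\D=\mathrm{RHom}_U({}_-,U)[m]
\end{displaymath}
is a contravariant autoequivalence of the bounded derived category of finitely
generated $U$-modules, and $\D^2\cong\mathrm{id}$. The cohomology modules of
$\D M$ are the $\E^iM$. When only $\E^0M$ is nonzero, we identify $\D M$ with
this module.

\subsection{Duals of projective modules}\label{s3.1}

Write $B=U(\mathfrak{b})$.

\begin{lemma}\label{lem2}
For every finite-dimensional $\mathfrak{b}$-module $N$ we have
\begin{displaymath}
\D(U\otimes_BN)\cong U\otimes_B(N^*\otimes\mathbb{C}_{-2\rho}).
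\end{displaymath}
\end{lemma}

\begin{proof}
Put $N'=N^*\otimes\Lambda^m\mathfrak{b}^*=N^*\otimes\mathbb{C}_{-2\rho}$.
Poincar\'e duality for Lie algebra cohomology \cite[Chapter~VI]{Kn} gives
isomorphisms of right $B$-modules
\begin{displaymath}
\Ext^j_B(N,B)\cong H^j(\mathfrak{b},N^*\otimes B)\cong
H_{m-j}(\mathfrak{b},N'\otimes B).
\end{displaymath}
The left $B$-module $N'\otimes B$ is free, so this vanishes for $j\neq m$. For
$j=m$ we get the space of coinvariants, which is $N'$ with $b\in\mathfrak{b}$
acting on the right as $-b$ acts on the left. Finally, $U$ is free over $B$ on
both sides, so $\Ext^j_U(U\otimes_BN,U)\cong\Ext^j_B(N,B)\otimes_BU$.
\end{proof}

\begin{proposition}\label{prop3}
For $w\in W$ we have $\D\Delta(w)\cong\Delta(ww_0)$ and $\D P(w)\cong T(ww_0)$.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem2} for $N=\mathbb{C}_{w\cdot 0}$, because
$-(w\cdot 0)-2\rho=ww_0\cdot 0$. Taking $N=V$ and using the tensor identity, we
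also get
\begin{equation}\label{eq1}
\D(V\otimes\Delta(e))\cong V^*\otimes\Delta(w_0).
\end{equation}
For a suitable $V$, the object $\D P(w)$ is a direct summand of this tilting
module, and it is indecomposable since $\D$ is a duality. By the first claim and
the long exact sequence, $\D$ turns a Verma flag of $P(w)$ into a Verma flag of
$\D P(w)$, replacing each highest weight $\lambda$ by $-\lambda-2\rho$. This
substitution reverses the order on weights, so $\D P(w)$ has highest weight
$ww_0\cdot 0$.
\end{proof}

\subsection{Extensions as composition multiplicities}\label{s3.2}

Let $\mathcal{P}^\bullet$ be a finite projective resolution of a module $M$ in
$\cO_0$. By Proposition~\ref{prop3}, applying $\D$ to each term gives a finite
complex $\D\mathcal{P}^\bullet$ of tilting modules in $\cO_0$. Since the terms of
$\mathcal{P}^\bullet$ are annihilated by $\E^i$ for $i\neq 0$, this complex
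computes the $\E^iM$:
\begin{equation}\label{eq2}
H^i(\D\mathcal{P}^\bullet)\cong\E^iM.
\end{equation}
In particular, $\E^iM\in\cO_0$.

\begin{proposition}\label{prop4}
For $M\in\cO_0$, $w\in W$ and all $i$ we have
\begin{displaymath}
\dim\Ext^i_{\cO}(T(w),M^\star)=\dim\Ext^i_{\cO}(M,T(w))=[\E^iM:L(ww_0)].
\end{displaymath}
\end{proposition}

\begin{proof}
The first equality comes from $\star$. As $\D$ is an involutive duality with
$\D P(ww_0)\cong T(w)$, there is an isomorphism of complexes
\begin{displaymath}
\Hom_U(\mathcal{P}^\bullet,T(w))\cong\Hom_U(P(ww_0),\D\mathcal{P}^\bullet).
\end{displaymath}
The $i$-th cohomology on the left is $\Ext^i_{\cO}(M,T(w))$. By \eqref{eq2} and
the projectivity of $P(ww_0)$ in $\cO_0$, the $i$-th cohomology on the right is
$\Hom_U(P(ww_0),\E^iM)$, which has dimension $[\E^iM:L(ww_0)]$.
\end{proof}

\begin{corollary}\label{cor5}
Let $M\in\cO_0$ and $w\in W$.
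\begin{enumerate}[(a)]
\item\label{cor5-1} If $\Ext^p_{\cO}(T(w),M)\neq 0$, then
$\bc(M)\leq p\leq\bc(L(ww_0))$.
\item\label{cor5-2} If $\Ext^p_{\cO}(T(w),\E^qM)\neq 0$, then
$\bc(M)\leq q\leq p\leq\bc(L(ww_0))$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case \eqref{cor5-1}, Proposition~\ref{prop4} shows that $L(ww_0)$ is a
composition factor of $\E^p(M^\star)$. Lemma~\ref{lem1} then gives
\begin{displaymath}
\bc(M)=\bc(M^\star)\leq p\leq\bc(\E^p(M^\star))\leq\bc(L(ww_0)).
\end{displaymath}
In case \eqref{cor5-2} we have $\E^qM\neq 0$, so $\bc(M)\leq q\leq\bc(\E^qM)$ by
Lemma~\ref{lem1}. Now apply \eqref{cor5-1} to $\E^qM$.
\end{proof}

\subsection{Gelfand-Kirillov dimension of simple modules}\label{s3.3}

The next statement is the classical formula mentioned in the introduction. It
has a quick proof in the present setting, whose second half follows an argument
from the proof of \cite[Theorem~2.2]{KMM1}.

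\begin{proposition}\label{prop6}
For $x\in W$ we have $\bc(L(x))=\ba(xw_0)$.
\end{proposition}

\begin{proof}
By (K3), there is $y\leq_R x$ with $\bd(yw_0)=\ba(xw_0)$. By (K1) and
Subsection~\ref{s2.3}, we have $\bc(L(x))\leq\bc(L(y))$. By (K2) and
Corollary~\ref{cor5}\eqref{cor5-1} for $T(w_0)=\Delta(w_0)$, we have
$\bc(L(y))\leq\bd(yw_0)$. Hence $\bc(L(x))\leq\ba(xw_0)$.

Conversely, put $i=\bc(L(x))$. Then $\E^iL(x)\neq 0$ by
Lemma~\ref{lem1}\eqref{lem1-1}, so $\Ext^i_{\cO}(T(w),L(x))\neq 0$ for some $w$
by Proposition~\ref{prop4}. By Proposition~\ref{prop3} and \eqref{eq1}, the
module $T(w)$ is a direct summand of some $V^*\otimes\Delta(w_0)$, and adjunction
gives $\Ext^i_{\cO}(\Delta(w_0),V\otimes L(x))\neq 0$. Thus
$\Ext^i_{\cO}(\Delta(w_0),L(y))\neq 0$ for some composition factor $L(y)$ of
$V\otimes L(x)$. Here $y\leq_R x$ by (K1), so $i\geq\bd(yw_0)\geq\ba(xw_0)$ by
(K2) and (K3).
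\end{proof}

\section{Projective dimension of tilting modules}\label{s4}

\begin{theorem}\label{thm7}
For every $w\in W$ we have $\pd T(w)=\ba(w)$.
\end{theorem}

By Proposition~\ref{prop6} we have $\ba(w)=\bc(L(ww_0))$. The upper bound is
therefore Corollary~\ref{cor5}\eqref{cor5-1}. The lower bound is given by the
following lemma.

\begin{lemma}\label{lem8}
Let $L=L(ww_0)$ and $a=\bc(L)$. Then $\dim\Ext^a_{\cO}(T(w),\E^aL)=1$.
\end{lemma}

\begin{proof}
By the long exact sequence, $[M]\mapsto\sum_i(-1)^i[\E^iM]$ is an endomorphism of
the Grothendieck group of $\cO_0$. It interchanges $[\Delta(y)]$ and
$[\Delta(yw_0)]$ by Proposition~\ref{prop3}, so it is an involution. Since
$\star$ acts trivially on the Grothendieck group, we obtain
\begin{displaymath}
[L]=\sum_{p,q}(-1)^{p+q}\big[\E^p\big((\E^qL)^\star\big)\big].
\end{displaymath}
Comparing the coefficients of $[L]$ by means of Proposition~\ref{prop4} gives
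\begin{displaymath}
1=\sum_{p,q}(-1)^{p+q}\dim\Ext^p_{\cO}(T(w),\E^qL).
\end{displaymath}
By Corollary~\ref{cor5}\eqref{cor5-2}, a nonzero summand must have
$a\leq q\leq p\leq a$, that is, $p=q=a$.
\end{proof}

\section{Projective dimension of injective modules}\label{s5}

\begin{theorem}\label{thm9}
For every $w\in W$ we have $\pd I(w)=2\ba(w_0w)$.
\end{theorem}

\begin{proof}
Put $T=T(ww_0)\cong\D P(w)$ and $a=\bc(L(w))$. By Proposition~\ref{prop6} we have
$a=\ba(ww_0)=\ba(w_0w)$. Let $\mathcal{P}^\bullet$ be a finite projective
resolution of a module $M\in\cO_0$. The duality $\D$ gives an isomorphism of
complexes
\begin{displaymath}
\Hom_U(T,\D\mathcal{P}^\bullet)\cong\Hom_U(\mathcal{P}^\bullet,P(w)).
\end{displaymath}
The terms of $\D\mathcal{P}^\bullet$ are tilting modules, so they are acyclic for
the functor $\Hom_{\cO}(T,{}_-)$. By \eqref{eq2}, the hypercohomology spectral
sequence of this functor therefore reads
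\begin{equation}\label{eq3}
\Ext^p_{\cO}(T,\E^qM)\ \Longrightarrow\
\Ext^{p+q}_{\cO}(M,P(w))\cong\Ext^{p+q}_{\cO}(I(w),M^\star).
\end{equation}
By Corollary~\ref{cor5}\eqref{cor5-2}, all nonzero terms on the left satisfy
\begin{equation}\label{eq4}
\bc(M)\leq q\leq p\leq a.
\end{equation}
In particular, they satisfy $p+q\leq 2a$. As $M$ is arbitrary, $\pd I(w)\leq 2a$.

Now take $M=L(w)$. Then \eqref{eq4} leaves only the term with $p=q=a$, and this
term is one-dimensional by Lemma~\ref{lem8}, applied to $ww_0$. Hence
$\Ext^{2a}_{\cO}(I(w),L(w))\cong\mathbb{C}$, and $\pd I(w)\geq 2a$.
\end{proof}

\begin{remark}\label{rem10}
By \eqref{eq3} and \eqref{eq4}, $\Ext^n_{\cO}(L(y),P(w))\neq 0$ forces
$n\geq 2\bc(L(y))=\pd I(y)$. So the $n$-th term of the minimal injective
coresolution of $P(w)$ has projective dimension at most $n$. This recovers the
Auslander regularity of $\cO_0$, which is due to Ko, Mazorchuk and Mr{\dj}en
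\cite{KMM2}.
\end{remark}

\begin{remark}\label{rem11}
Apart from Proposition~\ref{prop6}, the argument applies to the whole of $\cO$.
In Proposition~\ref{prop3} one replaces $\Delta(e)$ by a Verma module with
dominant highest weight $\mu$, and $\Delta(w_0)$ by the simple Verma module with
highest weight $-\mu-2\rho$. Labelling modules by weights, one obtains
\begin{displaymath}
\pd T(-\lambda-2\rho)=\bc(L(\lambda)),\qquad \pd I(\lambda)=2\bc(L(\lambda))
\end{displaymath}
for every weight $\lambda$, including singular and non-integral ones. For
singular blocks, formulae in terms of $\ba$ can be found in \cite{CM}.
\end{remark}

\end{document}
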